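\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hs}{\pi^{\mathrm{hs}}}

\title{The Isomorphism Problem for Automorphic $C^*$-Algebras\\ of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

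\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a number field. Yang embedded the automorphic $C^*$-algebra of $G$ in a direct sum of Weyl-fixed algebras of compact operators, and showed that the embedding is onto for the inner forms of $\GL(n)$. We characterize all semisimple groups, split or not, for which it is onto. They are the products of an anisotropic group with restrictions of scalars of groups $\PGL(r,D)$ and of odd special orthogonal groups of Witt index one, subject to multiplicity one for the anisotropic and orthogonal pieces. Over a totally imaginary field the orthogonal pieces satisfy this condition, which gives isotropic examples outside type $A$. We also settle the question for a large class of reductive groups, including all quasi-split groups whose connected centre satisfies the Hasse principle.
\end{abstract}

\tableofcontents

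\section{Introduction}

The reduced $C^*$-algebra of a reductive group over a local field can be rebuilt from the discrete series of its Levi subgroups. For real groups this is due to Wassermann \cite{Wa} and Clare--Crisp--Higson \cite{CCH}. For $p$-adic groups it is due to Plymen \cite{Pl}, with finer descriptions in \cite{AA,CC}. The result is a direct sum of Weyl-fixed algebras of compact operators. It rests on two facts: the Knapp--Stein operators span the commuting algebra of each induced representation, and non-conjugate data give disjoint representations.

Yang \cite{Y} introduced a global counterpart. Let $G$ be a connected reductive group over a number field $F$, and let $C^*_{\mathcal A}(G(\A))$ be the image of $C^*(G(\A))$ in the operators on $L^2(G(F)\backslash G(\A))$. The Langlands spectral decomposition gives an injective $*$-homomorphism
\begin{equation}\label{ePhi}
\Phi\colon C^*_{\mathcal A}(G(\A))\longrightarrow \mathcal B:=
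\bigoplus_{[M,\sigma]}\mathcal K_{C_0(\widehat{A_M})}
\bigl(\Ind_P^G C_0(\widehat{A_M},H_{M,\sigma})\bigr)^{W(G,M,\sigma)}
\end{equation}
\cite[Theorem 1.1]{Y}. It is onto for $\GL(n)$ and its inner forms \cite[Corollary 1.2]{Y}. Other groups are not treated there. One cannot expect surjectivity in general: for $\SL(2)$, local reducibility already produces more intertwining operators than the global Weyl group supplies \cite{LL}. Our aim is to find the groups for which $\Phi$ is onto.

Let $Z$ be the centre of $G$ and put $\bar G=G/Z$. Each $F$-simple factor of $\bar G$ is $\Res_{E/F}H$ with $H$ absolutely simple. We call the factor
\begin{itemize}
\item \emph{linear} if $H=\PGL(r,D)$ for a central division algebra $D$ over $E$;
\item \emph{Lorentzian} if $H=\SO(V)$, where $V$ has odd dimension at least $5$ and Witt index one over $E$. We write $V^0$ for the anisotropic kernel of $V$.
\end{itemize}
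A group has \emph{multiplicity one} if its discrete automorphic spectrum is multiplicity free.

\begin{theorem}\label{tmain}
Let $G$ be a connected semisimple group over a number field $F$. Then $\Phi$ is an isomorphism if and only if the following two conditions hold.
\begin{enumerate}
\item $G$ is the direct product of an anisotropic group $G_{\rm an}$, linear groups, and Lorentzian groups $\Res_{E_j/F}\SO(V_j)$.
\item The groups $G_{\rm an}$, $\SO(V_j)$ and $\SO(V_j^0)$ have multiplicity one.
\end{enumerate}
If $E_j$ is totally imaginary, then $\SO(V_j)$ and $\SO(V_j^0)$ have multiplicity one.
\end{theorem}

\begin{corollary}
Let $G$ be semisimple with no anisotropic simple factor. If $G$ is quasi-split, then $\Phi$ is an isomorphism exactly when $G$ is a product of groups $\Res_{E/F}\PGL(n)$. If $F$ is totally imaginary, then $\Phi$ is an isomorphism exactly when $G$ is a product of linear and Lorentzian groups.
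\end{corollary}

For example, over $\mathbb Q(i)$ the map $\Phi$ is onto for every non-split form of $\SO(5)$, but not for the split form. For reductive groups we prove the following.

\begin{theorem}\label{tred}
Let $G$ be connected reductive.
\begin{enumerate}
\item If $\Phi$ is onto, then every simple factor of $\bar G$ is anisotropic, linear or Lorentzian. If moreover none is anisotropic, then $Z$ is a torus and $G(F_v)\to\bar G(F_v)$ is onto for every place $v$.
\item Suppose that every simple factor is linear, that $Z$ is a torus, and that $G\to\bar G$ is onto on $F$-points and on $F_v$-points for every $v$. Then $\Phi$ is an isomorphism.
\end{enumerate}
In particular, suppose that no factor is anisotropic or Lorentzian, as when $G$ is quasi-split, and that $Z^0$ satisfies the Hasse principle $\ker^1(F,Z^0)=1$. Then the conditions in \textup{(1)} are necessary and sufficient.
\end{theorem}

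Two matters are left open. First, we do not decide condition (2) of Theorem \ref{tmain} for anisotropic groups, or for Lorentzian groups over fields with a real place. For an anisotropic group, surjectivity of $\Phi$ is precisely the multiplicity one problem. For Lorentzian groups the missing input concerns real Arthur packets; see Remark \ref{rreal}. Second, there is a gap between the two parts of Theorem \ref{tred} for non-semisimple groups outside its last sentence. Remark \ref{rsha} shows that the Hasse principle cannot simply be dropped.

The proof has three ingredients. The first is that reducibility at one finite place already prevents surjectivity. For a non-split group the difficulty is that such a reducibility must come from a global Levi subgroup, which may be large and anisotropic. We prescribe only a Bernstein component at the chosen place, and use the continuous spectral parameter to reach a reducibility point. This reduces the exclusion of simple factors to a short list of local examples.

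The second ingredient concerns the centre. We compare self-twists before and after induction, as Gelbart and Knapp did for $\SL(n)$ \cite{GK}. For some division algebras the required local components are not square integrable, and we construct them by automorphic induction.

The third ingredient treats the Lorentzian groups. We lift their representations twice in the stable range to a split orthogonal group. Using stable range lifting to reach Arthur's classification is an idea of Gan and Ichino \cite{GI}; see also \cite{CZ1}, and see \cite{UD} for its use in transferring irreducibility results. Only this part depends on Arthur's classification \cite{Ar}, as completed in \cite{AGIKMS,HD}.

Section \ref{simage} describes the image of $\Phi$ for every $G$ and derives criteria for surjectivity. Section \ref{slocal} gives the local examples. Sections \ref{sfactors} and \ref{scentre} prove the necessary conditions. Sections \ref{slinear} and \ref{slorentz} prove the isomorphism theorems.

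\section{The image of the Langlands spectral decomposition}\label{simage}

We use the following notation.
\begin{itemize}
\item $p\colon G\to\bar G$ is the quotient map.
\item For a Levi subgroup $M$, we put $\fa_M^*=X^*(M)_F\otimes\mathbb R$. The group $W(G,M)=N_G(M)(F)/M(F)$ acts faithfully on it.
\item A \emph{discrete representation} of $M(\A)$ is a twist $\sigma_\lambda$, with $\lambda\in i\fa_M^*$, of an irreducible summand $\sigma$ of $L^2(M(F)\backslash M(\A)^1)$. Cuspidal representations are taken to be unitary.
\item $\Ind_M^G$ is normalized parabolic induction. For unitary data its isomorphism class does not depend on the parabolic subgroup.
\item A \emph{parameter} is a triple $x=(M,\sigma,\lambda)$, with $(M,\sigma)$ one of the representatives in \eqref{ePhi}. The representation $I_x$ is the sum of $m(\sigma)$ copies of $\Ind_M^G\sigma_\lambda$, where $m(\sigma)$ is the discrete multiplicity.
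\end{itemize}
An element of $\mathcal B$ is a norm-continuous family of compact operators $T(x)$ on the spaces of the $I_x$, vanishing at infinity, which commutes with the global intertwining operators $M(w,\lambda)$ for $w\in W(G,M,\sigma)$. We have $\Phi(a)(x)=I_x(a)$.

\subsection{Criteria for surjectivity}

The next proposition uses the Stone--Weierstrass argument of \cite{CCH,Y}.

\begin{proposition}\label{pimage}
The image of $\Phi$ consists of the $T\in\mathcal B$ such that $S\,T(x)=T(y)\,S$ for all parameters $x,y$ and all $S\in\Hom_{G(\A)}(I_x,I_y)$.
\end{proposition}
\begin{proof}
These $T$ form a $C^*$-algebra $\mathcal B'$ containing the image $A$. By \cite[2.10.2]{Di}, every irreducible representation of $\mathcal B'$ is a subrepresentation of evaluation at some $x$. In particular $\mathcal B'$ is liminal.

The projection onto a closed $A$-stable subspace of $I_x$ is an intertwining operator, so the subspace is $\mathcal B'$-stable. An $A$-equivalence between two such subspaces, extended by zero, is an intertwining operator, so it is a $\mathcal B'$-equivalence. Thus the irreducible representations of $\mathcal B'$ remain irreducible and inequivalent on $A$. The Stone--Weierstrass theorem \cite[\S11.1]{Di} gives $A=\mathcal B'$.
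\end{proof}

Consider three properties of $G$, in which $\sigma,\sigma'$ denote discrete representations.
\begin{itemize}
\item[(M)] Every Levi subgroup of $G$ has multiplicity one.
\item[(I)] Every $\Ind_M^G\sigma$ is irreducible.
\item[(D)] If $\Ind_M^G\sigma\cong\Ind_{M'}^G\sigma'$, then $(M,\sigma)$ and $(M',\sigma')$ are conjugate under $G(F)$.
\end{itemize}
They pass to direct products and are unaffected by restriction of scalars.

\begin{lemma}\label{lcrit}
\begin{enumerate}
\item If \textup{(M)}, \textup{(I)} and \textup{(D)} hold, then $\Phi$ is onto.
\item If $\Phi$ is onto, then \textup{(M)} and \textup{(D)} hold, and $\Ind_M^G\sigma_v$ is irreducible for every discrete representation $\sigma$ and every finite place $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), every $S$ in Proposition \ref{pimage} is zero or a multiple of some $M(w,\lambda)$.

Suppose that $\Phi$ is onto. If $x,y$ are not conjugate, there is a bounded continuous Weyl-invariant function equal to $1$ at $x$ and $0$ at $y$. Multiplying elements of $\mathcal B$ by it shows that every $S\colon I_x\to I_y$ vanishes. This proves (D).

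Let $x=(M,\sigma,\lambda)$, where $\lambda$ has trivial stabilizer in $W(G,M)$. Averaging a family supported near $\lambda$ shows that every compact operator is a value $T(x)$ with $T\in\mathcal B$. Hence $I_x$ is irreducible, which proves (M).

Finally, let $v$ be finite with residue field of order $q$. The local component $(\sigma_\lambda)_v$ does not change when $\lambda$ is moved by the full lattice $\frac{2\pi i}{\log q}X^*(M)_F$. A coset of a full lattice is not contained in finitely many proper subspaces. So every such local component occurs for some $\lambda$ with trivial stabilizer, and its induction is irreducible.
\end{proof}

\subsection{Globalization and passage to the adjoint group}

The following Poincar\'e series argument is well known; compare \cite{Mu}.

\begin{lemma}\label{lglob}
Let $M$ be connected reductive over a number field $E$. Given Bernstein components of $M(E_u)$ at finitely many finite places $u$, there is a cuspidal representation whose local components lie in them.
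\end{lemma}
\begin{proof}
Add one more place, with a supercuspidal component. At each chosen place take $f_u\in C_c^\infty(M(E_u))$, with $f_u(1)\neq0$, whose right translates generate a representation in the given component. Complete these to $f\in C_c^\infty(M(\A_E))$ with $f(1)\ne0$. Shrink the archimedean support until the support of $f$ meets $M(E)$ only in $1$. The function $\sum_{\gamma\in M(E)}f(\gamma g)$ is then nonzero, square integrable and cuspidal. It is fixed by the given Bernstein idempotents, so some representation in its spectral decomposition is as required.
\end{proof}

A supercuspidal representation of an adjoint group is alone in its component, so it can be prescribed exactly.

\begin{lemma}\label{ldesc}
Suppose that $\Phi$ is onto for $G$. Let $\bar\sigma$ be a cuspidal representation of a Levi subgroup $\bar M$ of $\bar G$. Let $v$ be a finite place at which $\bar G$ is quasi-split and $\tau=\bar\sigma_v$ is generic. Then $\Pi=\Ind_{\bar M}^{\bar G}\tau$ is irreducible. Moreover, if $\eta$ is a character of $\bar G(F_v)/p(G(F_v))$ with $\Pi\otimes\eta\cong\Pi$, then $\tau\otimes\eta\cong\tau$.
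\end{lemma}
\begin{proof}
Put $M=p^{-1}(\bar M)$, $G'=p(G(F_v))$ and $M'=p(M(F_v))$. The quotient $\bar G(F_v)/G'=\bar M(F_v)/M'$ is finite and abelian. So $\tau|_{M'}=\tau_1\oplus\dots\oplus\tau_t$, where the $\tau_i$ are irreducible and conjugate under $\bar M(F_v)$, and $\Pi|_{G'}=\bigoplus_i\Ind\tau_i$.

The cusp forms in $\bar\sigma$ pull back to cusp forms on $M(\A)$, not all zero. Projecting to an irreducible summand gives a cuspidal representation whose component at $v$ is the pullback of some $\tau_i$. By Lemma \ref{lcrit} and conjugation, every $\Ind\tau_i$ is irreducible.

Each $\Ind\tau_i$ is generic for some nondegenerate character. For each such character, $\Pi$ has at most one Whittaker functional up to scalars \cite{Rod}. The $\Ind\tau_i$ are therefore pairwise inequivalent. Hence the injection given by induction,
\[
\End_{M'}(\tau)=\bigoplus_\eta\Hom(\tau,\tau\otimes\eta)\longrightarrow
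\bigoplus_\eta\Hom(\Pi,\Pi\otimes\eta)=\End_{G'}(\Pi),
\]
is a map between spaces of dimension $t$. It is thus bijective on each summand. This gives both assertions, the first by taking $\eta=1$.
\end{proof}

\section{The reducible inductions over a $p$-adic field}\label{slocal}

Let $k$ be a $p$-adic field with integers $\cO$, uniformizer $\varpi$ and residue field $\mathbb F_q$. We assume that $q$ is odd, and large in terms of the root systems involved.

Let $H$ be a quasi-split adjoint group over $k$ and $L$ a maximal Levi subgroup. We call $(H,L)$ \emph{reducing} if $\Ind_L^H\rho$ is reducible for some unitary generic supercuspidal representation $\rho$ of $L(k)$.

We recall a construction for an unramified group $L$ with connected centre $Z_L$. Let $\mathsf L$ be the reductive quotient of $L(\cO)$, let $\mathsf S$ be an elliptic maximal torus of $\mathsf L$, and let $\theta$ be a character of $\mathsf S(\mathbb F_q)$ in general position. The Deligne--Lusztig representation $\rho^\circ=\pm R_{\mathsf S}^{\mathsf L}\theta$ is irreducible, cuspidal and generic. Any extension of it to $Z_L(k)L(\cO)$ induces an irreducible generic supercuspidal representation of $L(k)$ \cite[\S\S4.4, 6.1]{DR}. For adjoint $L$ we write $\hs$ for one such representation. It is unchanged by twisting with any character of $L(k)$ that is trivial on $L(\cO)$.

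The next proof reads reducibility from the parameters of a Hecke algebra, in the manner of \cite{Blo}.

\begin{proposition}\label{pcoroot}
Let $H$ be unramified, absolutely simple and adjoint, and let $L$ be a maximal Levi subgroup. Let $y$ generate the group of $k$-rational cocharacters of $Z_L$. Suppose that $y$ is an absolute coroot $\beta^\vee$, and that $|\langle\gamma,y\rangle|\le2$ for every absolute root $\gamma$. Then $(H,L)$ is reducing.
\end{proposition}
\begin{proof}
Let $\mathsf S$ be as above and $\mathsf S^*$ its dual torus. Since $y$ is primitive, its kernel in $\mathsf S^*$ is a subtorus of codimension one. The only elements of the absolute Weyl group of $H$ that fix this subtorus pointwise are $1$ and $s_\beta$. For large $q$ it therefore has a rational point $s$ whose stabilizer is exactly $\{1,s_\beta\}$. As $\beta$ is not a root of $L$, the character $\theta$ attached to $s$ is in general position for $\mathsf L$. For $z\in\mathbb C^\times$, let $\rho_z$ be the resulting supercuspidal representation on which $y(\varpi)$ acts by $z$. It is unitary when $|z|=1$.

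Let $x_0$ be the hyperspecial origin of the apartment, and put $x_1=x_0+y/2$. By the bound on $\langle\gamma,y\rangle$, the open segment $(x_0,x_1)$ is a facet. Its parahoric subgroup $J$ has reductive quotient $\mathsf L$.

Since $\langle\beta,y\rangle=2$, the reductive quotients $\mathsf H_0,\mathsf H_1$ at the two endpoints both have the root $\beta$. In each of their dual groups, the centralizer of $s$ is connected with roots $\pm\beta^\vee$. By the Jordan decomposition of characters \cite{Lu}, the Harish-Chandra induction of $\rho^\circ$ to $\mathsf H_i(\mathbb F_q)$ has two constituents, whose degrees are in the ratio $q$.

Modulo the Weyl group of $L$, the stabilizer of the line $x_0+\mathbb Ry$ in the Iwahori--Weyl group is $\mathbb Zy\rtimes\langle s_\beta\rangle$. This is the infinite dihedral group generated by the reflections at $x_0$ and $x_1$. By Morris's theorem \cite[Theorem 7.12]{Mo1}, the Hecke algebra of $(J,\rho^\circ)$ is therefore
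\[
\mathcal H=\bigl\langle T_0,T_1\bigm|(T_i-q)(T_i+1)=0\bigr\rangle .
\]
It is free of rank two over $\mathcal C=\mathbb C[(T_0T_1)^{\pm1}]$.

The pair $(J,\rho^\circ)$ is a cover of $(L(\cO),\rho^\circ)$ \cite{Mo2}. By \cite[\S\S7--8]{BK}, $\Ind_L^H\rho_z$ corresponds to the two-dimensional $\mathcal H$-module coinduced from the character $T_0T_1\mapsto cz^{\pm1}$ of $\mathcal C$. Here $c\ne0$ and the sign are independent of $z$. This module is reducible exactly when the character extends to $\mathcal H$, that is, when
\[
cz^{\pm1}\in\{q^2,\,1,\,-q\}.
\]
By Hermitian duality, the set of these three values of $z$ is stable under $z\mapsto1/\bar z$. This involution preserves arguments, and the third value is the only one with its argument. So the third value is fixed, and it has $|z|=1$.
\end{proof}

In Bourbaki's numbering, Proposition \ref{pcoroot} applies when $L$ is obtained by removing
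\begin{itemize}
\item $\alpha_2$, for $H$ split of type $B_n$ ($n\ge2$), $C_n$ ($n\ge3$), $D_4$ or $G_2$;
\item $\alpha_4$, for $H$ of type $F_4$;
\item $\{\alpha_1,\alpha_{N-1}\}$, for $H$ the unramified adjoint unitary group in $N\ge3$ variables.
\end{itemize}
Here $\beta$ is the highest short root for $C_n$ and $F_4$, and the highest root otherwise. We need two more examples.

\begin{proposition}\label{psiegel}
The pair $(H,L)$ is reducing in the following cases.
\begin{enumerate}
\item $H$ is the unramified adjoint unitary group in four variables, and $L$ is its Siegel Levi subgroup.
\item $H$ is split adjoint of type $D_4$, and $L$ has type $A_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (2) we may assume by triality that $L$ is a Siegel Levi subgroup. We work in the similitude group, whose Siegel Levi subgroup is $\GL(2,K)\times k^\times$ in (1) and $\GL(4,k)\times k^\times$ in (2). Here $K/k$ is the unramified quadratic extension.

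Let $\rho_0$ be a supercuspidal representation of the first factor with trivial central character. Assume it is conjugate self-dual in (1) and self-dual in (2). Then $\rho=\rho_0\otimes1$ descends to $L(k)$ and is fixed by the nontrivial Weyl element. By \cite[Theorem 8.1]{Sh}, $\Ind_L^H\rho$ is reducible if the Asai $L$-function in (1), or the exterior square $L$-function in (2), is regular at $0$; see also \cite{Go}. These are the Artin $L$-functions of the parameter of $\rho_0$ \cite{He1}.

Choose irreducible two-dimensional representations $\phi_1,\phi_2$ of $W_k$ with trivial determinant. Take $\phi_1$ tame, with projective image of order greater than $4$, and $\phi_2$ of Swan conductor one. Then $\phi_2$ is irreducible on inertia. The only one-dimensional constituent of $\Ad\phi_1$ is unramified, while the only tame constituent of $\Ad\phi_2$ is a ramified character. So $\Ad\phi_1$ and $\Ad\phi_2$ are disjoint, and $\phi_1\otimes\phi_2$ is irreducible.

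In (1), take the parameter $\phi_2|_{W_K}$. Its Asai representation is $\Ad\phi_2\oplus\omega_{K/k}$. In (2), take $\phi_1\otimes\phi_2$. Its exterior square is $\Ad\phi_1\oplus\Ad\phi_2$. Neither contains the trivial representation.
\end{proof}

\section{The simple factors}\label{sfactors}

Let $\Res_{E/F}H$ be a simple factor of $\bar G$.

\begin{lemma}\label{lmove}
Let $M$ be a Levi subgroup of $H$ over $E$. Suppose that for infinitely many places $u$ of $E$ there is a Levi subgroup $L'$ of $H$ over $E_u$ such that $L=L'\cap M$ is a maximal Levi subgroup of $L'$ and $(L'/Z_{L'},L/Z_{L'})$ is reducing. Then $\Phi$ is not onto.
\end{lemma}
\begin{proof}
Choose such a $u$ above a place $v$ of $F$ where $\bar G$ is unramified and the residue field is large. Put $k=E_u$. Since $H$ is adjoint, $Z_{L'}$ is an induced torus. Pulling back therefore gives a unitary generic supercuspidal representation $\rho$ of $L(k)$ with $\Ind_L^{L'}\rho$ reducible. Twisting by a unitary character of $L'(k)$ preserves these properties.

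Let $\fa_L^*$ and $\fa_{L'}^*$ be defined over $k$, and $\fa_M^*$ over $E$. The sum of the roots in a unipotent radical attached to $M$ lies in $\fa_M^*$, and it pairs nontrivially with every coroot outside $M$. So it does not lie in the hyperplane $\fa_{L'}^*$ of $\fa_L^*$. Thus
\begin{equation}\label{etrans}
\fa_L^*=\fa_{L'}^*+\fa_M^*.
\end{equation}
The local Weyl group $W(M,L)$ fixes $\fa_M^*$ pointwise and acts faithfully on $\fa_L^*$. By \eqref{etrans}, some $k$-rational character $\kappa$ of $L'$ has trivial stabilizer in $W(M,L)$. Twist $\rho$ by $\mu\circ\kappa$, where $\mu$ is a unitary character of $k^\times$ of sufficiently large order on $\cO^\times$. Comparing central characters on the units of the split centre of $L$, we see that no nontrivial element of $W(M,L)$ now carries $\rho$ to an unramified twist of $\rho$.

It follows that the irreducible representations of $M(k)$ in the Bernstein component of $(L,\rho)$ are the full induced representations $\Ind_L^M(\rho\otimes\chi)$, with $\chi$ unramified \cite{Roc}. They are generic. Such a representation is Hermitian only if $\chi$ is unitary, again because no nontrivial Weyl element preserves the inertial class.

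By Lemma \ref{lglob}, there is a cuspidal representation $\sigma$ of $M$ with $\sigma_u$ in this component, and with generic supercuspidal components at the other places above $v$. Write $\sigma_u=\Ind_L^M(\rho\otimes\chi)$. By \eqref{etrans}, after twisting $\sigma$ by an element of $i\fa_M^*$ we may assume that $\chi$ extends to a unitary character of $L'(k)$. Then
\[
\Ind_M^H\sigma_u\cong\Ind_{L'}^H\bigl(\chi\otimes\Ind_L^{L'}\rho\bigr)
\]
is reducible. On the other simple factors of $\bar G$, take cuspidal representations that are generic above $v$. Lemma \ref{ldesc} shows that $\Phi$ is not onto.
\end{proof}

\begin{theorem}\label{tfactors}
If $\Phi$ is onto, then every isotropic simple factor of $\bar G$ is linear or Lorentzian.
\end{theorem}
\begin{proof}
Suppose that $H$ is isotropic and is neither of these. We verify the hypothesis of Lemma \ref{lmove}, using the Tits index of $H$ \cite[Table II]{Ti}. The subgroup $M$ will be the maximal Levi subgroup attached to a distinguished orbit of simple roots. Except in the last case, $u$ runs over the places where $H$ splits and the residue field is large.

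\emph{Types $B_n$, $C_n$, $F_4$, $G_2$.} We regard $C_2$ as $B_2$. In type $B_n$ the Witt index is at least two, so $\alpha_2$ is distinguished. In type $C_n$, $n\geq3$, the underlying algebra has index at most two because $E$ is a number field, so again $\alpha_2$ is distinguished. An isotropic group of type $G_2$ is split. In both isotropic indices of type $F_4$, the root $\alpha_4$ is distinguished. In each case Proposition \ref{pcoroot} applies with $L'=H$.

\emph{Types $D_n$ ($n\ge4$) and $E_n$.} Let $\alpha_*$ be the trivalent node. If it is distinguished, let $M$ omit it, and let $L'$ be the standard Levi subgroup of type $D_4$. Then Proposition \ref{pcoroot} applies.

Otherwise, the tables show that some distinguished orbit contains at most one neighbour of $\alpha_*$. Let $M$ omit this orbit, and pick $\alpha$ in it. Let $\gamma$ be the sum of the simple roots on the path from $\alpha_*$ to $\alpha$, excluding $\alpha_*$. The roots $\gamma$, $\alpha_*$ and the two neighbours of $\alpha_*$ off this path form a Weyl conjugate of the standard base of type $D_4$. Let $L'$ be the corresponding Levi subgroup. Of these four roots, only $\gamma$ lies outside $M$. So $L'\cap M$ has type $A_3$, and Proposition \ref{psiegel}(2) applies.

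\emph{Outer type $A_{N-1}$, $N\ge3$.} Let $\{\alpha_d,\alpha_{N-d}\}$ be a distinguished orbit, with $m=N-2d\ge0$. Let $u$ run over the places of large residue field where $H$ is unramified and not split, and let $K/E_u$ be the unramified quadratic extension. Modulo the centre of the unitary group, $M$ becomes $\Res_{K/E_u}\GL(d)\times\mathrm U(m)$.

If $m\geq1$, take $L'$ of the form $(\Res_{K/E_u}\GL(1))^{d-1}\times\mathrm U(m+2)$ and apply Proposition \ref{pcoroot}. If $m=0$, then $d\ge2$. Take $L'$ of the form $(\Res_{K/E_u}\GL(1))^{d-2}\times\mathrm U(4)$ and apply Proposition \ref{psiegel}(1).
\end{proof}

\section{The centre}\label{scentre}

Throughout this section we assume that $\Phi$ is onto. We use the Grunwald--Wang theorem \cite[Chapter X]{AT} in two forms. Characters of finite order at finitely many places are components of a Hecke character of finite order. There is a cyclic extension of any given prime degree that splits at one finite set of places and does not split at a disjoint finite set of finite places.

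\begin{proposition}\label{ptwist}
For almost all $v$, every character $\eta$ of $\bar G(F_v)$ that is trivial on $\bar G(\cO_v)$ and on $p(G(F_v))$ is trivial on the isotropic factors of $\bar G$.
\end{proposition}
\begin{proof}
Let $\bar G$ be unramified at $v$, with large residue field, and suppose that $\eta$ is a counterexample. Replacing $\eta$ by a power, we may assume that its restriction to the product of the isotropic factors has prime order $\ell$. We construct a cuspidal representation of a minimal Levi subgroup of $\bar G$ whose component $\tau$ at $v$ is generic and satisfies
\begin{equation}\label{etwist}
(\Ind\tau)\otimes\eta\cong\Ind\tau,\qquad\tau\otimes\eta\not\cong\tau .
\end{equation}
This will contradict Lemma \ref{ldesc}.

We work on one factor $\Res_{E/F}H$ at a time. Below, $u$ denotes any place of $E$ above $v$, and $\omega$ is an unramified character of $E_u^\times$ of order $\ell$. Fix a Hecke character $\chi$ of $E$ of finite order with $\chi_u^2=\omega$ for all $u$.

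If $H$ is anisotropic, take a cuspidal representation with components $\hs$ above $v$. These are fixed by $\eta$. If $H$ is isotropic and $\eta$ is trivial on it, take any cuspidal representation that is generic above $v$. By Theorem \ref{tfactors}, two cases remain.

\emph{Lorentzian factors.} Here $\ell=2$, and $\eta_u$ is trivial or is $\omega$ composed with the spinor norm. On $\GL(1)\times\SO(V^0)$ take $\chi\otimes\pi$, with $\pi_u=\hs$. A nontrivial $\eta_u$ carries $\chi_u\otimes\pi_u$ to $\chi_u^{-1}\otimes\pi_u$. This is Weyl conjugate, but not isomorphic, to $\chi_u\otimes\pi_u$.

\emph{Linear factors.} Let $H=\PGL(r,D)$, where $r\ge2$ and $D$ has degree $d$. Then $\ell\mid rd$, and $\eta_u$ is a power of $\omega\circ\det$. We need representations $\sigma_1,\dots,\sigma_r$ of $D^\times$ whose central characters have product one, such that $\sigma_{1,u}\times\dots\times\sigma_{r,u}$ is fixed by $\omega$ but $\sigma_{1,u}$ is not.

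Let $\kappa_a$ be a supercuspidal representation of $\GL(a,E_u)$ with trivial central character and no nontrivial unramified self-twist. For $a\ge2$, one of Swan conductor one will do. Let $\sigma'$ and $\sigma''$ be automorphic representations of $\PGL(1,D)$ whose components above $v$ are $\kappa_d$ and $\hs$ respectively.

If $\ell\mid r$, take $\sigma_j=\sigma'\otimes\chi^{2j-r-1}$. Twisting by $\omega$ permutes the local factors.

If $\ell\nmid r$, then $\ell\mid d$. Take $\sigma_j=\sigma''$ for $j\geq3$; their components above $v$ are fixed by $\omega$. For $\ell=2$, take $\sigma_1=\sigma'\otimes\chi$ and $\sigma_2=\sigma'\otimes\chi^{-1}$.

It remains to treat $d=\ell e$ with $\ell$ odd. Let
\[
(a_1,\dots,a_\ell)=\bigl(0,1,1,2,2,\dots,\tfrac{\ell-1}2,\tfrac{\ell-1}2\bigr).
\]
This multiset is not translation invariant modulo $\ell$, but its union with its negative is. So it suffices to find $\sigma_1,\sigma_2$ with mutually inverse central characters and
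\begin{equation}\label{eAI}
\sigma_{1,u}=\kappa_e\omega^{a_1}\times\dots\times\kappa_e\omega^{a_\ell},\qquad
\sigma_{2,u}=\kappa_e\omega^{-a_1}\times\dots\times\kappa_e\omega^{-a_\ell}.
\end{equation}

Let $R$ be the set of finite places where $D$ ramifies. It is not empty, since $d$ has an odd prime factor. Choose a cyclic extension $K/E$ of degree $\ell$ that splits above $v$ and does not split at any place of $R$. Comparing local invariants gives $D\otimes K\cong M_\ell(D')$, with $D'$ a division algebra of degree $e$.

By Lemma \ref{lglob}, $\PGL(1,D')$ has an automorphic representation that is $\kappa_e$ above $v$ and supercuspidal above $R$. Its Jacquet--Langlands transfer $\xi$ to $\GL(e,\A_K)$ \cite{BR} is cuspidal, because it is supercuspidal above $v$. Being generic, $\xi$ is then square integrable above $R$.

Choose a Hecke character $\mu$ of $K$ of finite order, with components $\omega^{a_1},\dots,\omega^{a_\ell}$ at the places above each $u$, and with $\mu_w^e$ not Galois invariant for each $w$ above $R$. Consider the automorphic inductions of $\xi\otimes\mu^{\pm1}$ to $\GL(d,\A_E)$ \cite{AC,He2}. They have the components \eqref{eAI}, and their central characters are the restrictions of $\mu^{\pm e}$. At the places of $R$ they are square integrable, and in particular they are cuspidal.

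A real place where $D$ ramifies splits in $K$, and $D'$ ramifies above it. The component there is a product of representations that transfer to quaternionic groups, so it transfers too. By \cite{BR}, both automorphic inductions transfer to $D^\times$. This gives $\sigma_1,\sigma_2$ and completes the proof of \eqref{etwist}.
\end{proof}

\begin{corollary}\label{ccentre}
\begin{enumerate}
\item If $G$ is semisimple, it is the direct product of an anisotropic group and of the isotropic simple factors of $\bar G$.
\item If $\bar G$ has no anisotropic factor, then $Z$ is a torus and $G(F_v)\to\bar G(F_v)$ is onto for every $v$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Proposition \ref{ptwist} at a place where $G$ has a split maximal torus $T$. Put $\bar T=T/Z$. The characters of $X_*(\bar T)/pX_*(T)$ give, through the Kottwitz homomorphism, characters $\eta$ as in that proposition. Hence $pX_*(T)$ contains the cocharacter lattices of all isotropic factors of $\bar G$.

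If $G$ is semisimple, this says that the product of its isotropic almost simple subgroups is adjoint. That product is then a direct factor, which proves (1).

In (2) we get $pX_*(T)=X_*(\bar T)$, so $Z$ is connected. By Lang's theorem, $G(\cO_v)\to\bar G(\cO_v)$ is onto for almost all $v$. Proposition \ref{ptwist} then gives surjectivity on $F_v$-points for almost all $v$.

To reach every place, let $C$ be the centre of the simply connected cover of $\bar G$. The boundary map $\bar G(F_v)\to H^1(F_v,Z)$ factors through $H^1(F_v,C)$. For finite $v$, the map $\bar G(F_v)\to H^1(F_v,C)$ is onto by Kneser's theorem. Let $\Gamma$ be the Galois group of a finite extension that splits $G$. By local duality, $H^1(F_v,C)\to H^1(F_v,Z)$ vanishes exactly when
\begin{equation}\label{ecoh}
H^1(\Delta,X^*(Z))\longrightarrow H^1(\Delta,X^*(C))
\end{equation}
vanishes for the decomposition group $\Delta\subset\Gamma$ at $v$. By Chebotarev's theorem, \eqref{ecoh} therefore vanishes for every cyclic $\Delta$.

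By Theorem \ref{tfactors}, $X^*(C)$ is a sum of modules induced from trivial modules $\mathbb Z/n$. By Shapiro's lemma, for any $\Delta$ the target of \eqref{ecoh} is a sum of groups $\Hom(\Delta',\mathbb Z/n)$ with $\Delta'\subset\Delta$. A class in it that vanishes on all cyclic subgroups is zero. So \eqref{ecoh} vanishes for every $\Delta$, and the boundary map is trivial at every place.
\end{proof}

Theorem \ref{tfactors} and Corollary \ref{ccentre} prove Theorem \ref{tred}(1).

\section{The isomorphism theorem for groups of linear type}\label{slinear}

The groups $\GL(r,D)$ satisfy (M), (I) and (D). This is shown in \cite[\S\S6--7]{Y}, from results of M\oe glin--Waldspurger, Jacquet--Shalika and Badulescu--Renard that hold over every number field. We transfer these properties along central extensions.

\begin{lemma}\label{lext}
Let $1\to C\to G_1\to G_2\to1$ be a central extension of connected reductive groups by a torus, onto on $F$-points and on adelic points. If $G_1$ satisfies \textup{(M)}, \textup{(I)} and \textup{(D)}, then so does $G_2$. The converse holds if $C\cap G_1^{\rm der}=1$.
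\end{lemma}
\begin{proof}
Levi subgroups correspond under inverse image and have the same Weyl groups. Moreover
\[
M_2(F)\backslash M_2(\A)=M_1(F)C(\A)\backslash M_1(\A).
\]
So the discrete representations of $M_2(\A)$ are those of $M_1(\A)$ that are trivial on $C(\A)$, with the same multiplicities. This identification commutes with induction, which proves the first assertion.

If $C\cap G_1^{\rm der}=1$, then $C$ embeds in the torus $G_1/G_1^{\rm der}$. Every unitary automorphic character of $C(\A)$ therefore extends to one of $G_1(\A)$. Twisting by these characters reduces the three properties to representations trivial on $C(\A)$. For (D), note that isomorphic induced representations have the same character on $C(\A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tred}\textup{(2)}]
Let $G'=\prod_i\Res_{E_i/F}\GL(r_i,D_i)$ have adjoint group $\bar G$, and put $\widetilde G=G\times_{\bar G}G'$.

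The map $\widetilde G\to G'$ has kernel $Z$. It is onto on rational and adelic points, by the hypotheses and Lang's theorem. Since $G'^{\rm der}$ is simply connected, $Z\cap\widetilde G^{\rm der}=1$. So $\widetilde G$ satisfies (M), (I) and (D) by Lemma \ref{lext}.

The kernel of $\widetilde G\to G$ is an induced torus, so this map too is onto on rational and adelic points. Hence $G$ has the three properties, and Lemma \ref{lcrit} applies.

For the last sentence of the theorem, note that local surjectivity sends $\bar G(F)$ into $\ker^1(F,Z)$ under the boundary map. If this group is trivial, then $G(F)\to\bar G(F)$ is onto.
\end{proof}

\begin{remark}\label{rsha}
Surjectivity on $F$-points cannot be omitted from Theorem \ref{tred}(2). The example below is in the spirit of \cite{Bla}. Let $K_1,K_2,K_3$ be the quadratic subfields of $\mathbb Q(\sqrt{13},\sqrt{17})$, with quadratic characters $\chi_1,\chi_2,\chi_3$. Put
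\[
G=\Bigl\{(g,z)\in\GL(4)\times\prod_i\Res_{K_i/\mathbb Q}\GL(1):\ \det g=\prod_iN(z_i)\Bigr\}.
\]
Its centre is a torus. Every place splits in some $K_i$, so $G(\mathbb Q_v)\to\GL(4,\mathbb Q_v)$ is always onto.

The group $\{1,\chi_{1,v},\chi_{2,v},\chi_{3,v}\}$ has order at most two. Let $c_v$ generate it, and put $c=\prod_vc_v$. For $j\neq i$, the characters $c_v$ and $\chi_{j,v}$ agree on local norms from $K_i$. So $c$ is trivial on $N(K_i^\times)$ for each $i$. Thus $(1,\chi_1,\chi_2,\chi_3)$ and its twist by $c\circ\det$ are both automorphic characters of the diagonal torus of $G$.

These two characters are Weyl conjugate at every place. They are not globally conjugate, since $c\notin\{1,\chi_1,\chi_2,\chi_3\}$. So (D) fails, and $\Phi$ is not onto.
\end{remark}

\section{The isomorphism theorem for Lorentzian groups}\label{slorentz}

We work over the field $E$. The only proper standard Levi subgroup of a Lorentzian group $\SO(V)$ is $\GL(1)\times\SO(V^0)$. We write $\chi\rtimes\pi$ for induction from it, and use the same notation for other classical groups. The nontrivial Weyl element sends $\chi\otimes\pi$ to $\chi^{-1}\otimes\pi$.

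\subsection{Arthur parameters and stable range lifting}

Let $U$ be a quadratic space of dimension $2n+1$, scaled to have trivial discriminant. We use the following results.
\begin{itemize}
\item Every discrete representation $\pi$ of $\SO(U)$ has a parameter $\psi=\boxplus_i\,\mu_i\boxtimes\nu_{b_i}$ of dimension $2n$ that matches its Satake parameters at almost all places \cite{Ar,Is}. Here the $\mu_i$ are unitary cuspidal and $\nu_b$ is the $b$-dimensional irreducible representation of $\SL(2,\mathbb C)$. Such a formal sum is determined by its Satake parameters \cite{JS}. It is \emph{elliptic} if its summands are distinct and symplectic.

\item If $U$ is split, then $\psi$ is elliptic. The multiplicity of $\pi$ is at most the product over $v$ of the multiplicities of $\pi_v$ in the local packets of the $\psi_v$ \cite[Theorem 1.5.2]{Ar}.

\item If $U$ is anisotropic and $\psi$ is elliptic, then each $\pi_v$ occurs in the packet of $\psi_v$ defined by endoscopic transfer \cite[\S2.3]{MR2}.

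\item Choose $n\ll r\ll m$. Extend $\pi$ to $\mathrm O(U)$, lift it to $\mathrm{Mp}(2r)$, and lift the result to the split group $\SO(2m+1)$. Local lifts of irreducible unitary representations in this range are nonzero and unitary \cite{Li1}. The resulting representation $\Theta\pi$ occurs in the discrete spectrum, with multiplicity at least that of $\pi$ \cite{Li2}; see also \cite{GI}.
\end{itemize}
By the unramified theta correspondence, the parameter of $\Theta\pi$ is
\[
\psi\boxplus(1\boxtimes\nu_{2r-2n})\boxplus(1\boxtimes\nu_{2m-2r}).
\]
This is elliptic. Hence \emph{$\psi$ is elliptic for every $U$}.

Call a local parameter $\psi_v$ \emph{unitary} if each irreducible summand is a bounded one twisted by $|\cdot|^x$ with $|x|<\frac12$, and the corresponding product $\tau(\psi_v)$ of twisted Speh representations is irreducible and unitary. Local components of global parameters are unitary. Write
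\[
\psi_v=\psi_1\oplus\psi_0\oplus\psi_1^\vee,
\]
where $\psi_0$ is the sum of the irreducible symplectic summands. The packet of $\psi_v$ consists of the constituents of the representations $\tau(\psi_1)\rtimes\pi_0$, with $\pi_0$ in the packet of $\psi_0$.

\begin{lemma}\label{lbad}
Suppose that $v$ is archimedean, or that $U$ is split at $v$. For unitary $\psi_v$, the representations $\tau(\psi_1)\rtimes\pi_0$ are irreducible. Consequently $\chi\rtimes\pi_v$ is irreducible for every $\pi_v$ in the packet and every unitary character $\chi$.
\end{lemma}
\begin{proof}
For finite $v$, the first assertion is \cite[Theorem 6]{Moe1} and \cite[Proposition 5.1]{Moe3}. For bounded $\psi_v$ it is proved in \cite{MR1} at complex places and in \cite[Th\'eor\`eme 5.4]{MR3} at real places.

Let $v$ be archimedean and $\psi_v$ arbitrary. First induce the bounded part of $\psi_1$. This gives an irreducible representation $\pi_1$ whose infinitesimal character has all real parts in $\frac12\mathbb Z$. For each remaining summand of $\psi_1$, the real parts of the infinitesimal character lie in a single class modulo $\mathbb Z$, and this class is not in $\frac12\mathbb Z$. Replacing a summand by its dual does not change the composition factors of the induced representation. So we may assume that all these classes lie in $(0,\frac12)+\mathbb Z$.

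The product $\tau'$ of the corresponding twisted Speh representations is irreducible, being a subproduct of $\tau(\psi_v)$. By our choice of classes, no coroot outside the Levi subgroup is integral on the infinitesimal character of $\tau'\otimes\pi_1$. Under this condition parabolic induction preserves irreducibility \cite{SV,Re}. So $\tau'\rtimes\pi_1$ is irreducible.

A one-dimensional parameter is not symplectic. The last assertion therefore follows by applying the first to $\psi_v\oplus\chi\oplus\chi^{-1}$.
\end{proof}

\subsection{Irreducibility and disjointness}

\begin{proposition}\label{pI}
A Lorentzian group satisfies \textup{(I)}.
\end{proposition}
\begin{proof}
Let $\pi$ be a discrete representation of $\SO(V^0)$. We show that $\chi\rtimes\pi_v$ is irreducible for every place $v$ and every unitary $\chi$. For archimedean $v$ this is Lemma \ref{lbad}, since $V^0$ is anisotropic and the parameter of $\pi$ is elliptic.

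Let $v$ be finite. By Lemma \ref{lbad}, the assertion holds for $(\Theta\pi)_v$. It suffices to show that it descends along each of the two lifts. Let $\pi_0$ be an irreducible unitary representation of the smaller group in one of them. Its big theta lift $\theta(\pi_0)$ is irreducible \cite{CZ2}. Add a hyperbolic plane to both spaces. The new dual pair $(G_1,G_1')$ is still in the stable range; let $\Omega$ be its Weil representation.

The Jacquet module of $\Omega$ along the stabilizer in $G_1$ of an isotropic line has Kudla's two-step filtration \cite{Ku}. On the top quotient, $\GL(1)$ acts with an exponent in $\frac12+\mathbb Z$, because the dimensions of the two spaces have opposite parity. This quotient has no map to $\chi\otimes\pi_0$ when $\chi$ is unitary. Frobenius reciprocity and the other step of the filtration then give an embedding
\[
\Hom_{G_1}(\Omega,\chi\rtimes\pi_0)_{\rm smooth}\hookrightarrow\chi'\rtimes\theta(\pi_0)^\vee
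\]
with $\chi'$ unitary \cite[Proposition 5.2]{AG}. Every irreducible summand of the unitary representation $\chi\rtimes\pi_0$ has a nonzero lift, and so contributes a nonzero summand to the left side. If the right side is irreducible, there is only one summand.
\end{proof}

\begin{lemma}\label{lcancel}
Let $\pi,\pi'$ be irreducible representations of $\SO(V^0)(E_v)$. If $\chi\rtimes\pi\cong\chi\rtimes\pi'$, then $\pi\cong\pi'$.
\end{lemma}
\begin{proof}
Let $\delta$ be the difference of the two characters, multiplied by the square root of the absolute Weyl discriminant. Put $f=\chi+\chi^{-1}$. Let $g\in\SO(V^0)(E_v)$ have distinct eigenvalues. Write $g=(t_1,\dots,t_j;h)$, where the $t_i^{\pm1}$ are the eigenvalues in $E_v^\times\setminus\{1\}$ at which $f$ is nonzero, and $h$ acts on the orthogonal complement of their eigenlines.

Choose $t_{j+1},\dots,t_{2j+1}$ in general position with $f(t_i)\ne0$. For a subset $I\subset\{1,\dots,2j+1\}$ of size $j$, put
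\[
a(I)=\delta(t_I;h)\Big/\prod_{i\in I}f(t_i).
\]
The induced character formula is a sum over isotropic eigenlines. Evaluated at $(t_J;h)$ with $|J|=j+1$, it gives $\sum_{I\subset J}a(I)=0$. The inclusion matrix between the $j$-subsets and the $(j+1)$-subsets of a set of size $2j+1$ is invertible. Hence $a=0$, and in particular $\delta(g)=0$. So $\pi$ and $\pi'$ have the same character.
\end{proof}

\begin{proposition}\label{pD}
A Lorentzian group satisfies \textup{(D)}.
\end{proposition}
\begin{proof}
If $\pi$ has parameter $\psi$, then $\chi\rtimes\pi$ has the Satake parameters of $\psi\boxplus\chi\boxplus\chi^{-1}$. An elliptic parameter has no one-dimensional summand. So $\chi\rtimes\pi$ is not isomorphic to a discrete representation of $\SO(V)$, and it determines the pair $\{\chi,\chi^{-1}\}$. After a Weyl conjugation, we are reduced to an isomorphism $\chi\rtimes\pi\cong\chi\rtimes\pi'$. Lemma \ref{lcancel} gives $\pi_v\cong\pi'_v$ at every place.
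\end{proof}

\begin{proposition}\label{pM}
If $E$ is totally imaginary, then $\SO(U)$ has multiplicity one for every odd-dimensional $U$.
\end{proposition}
\begin{proof}
Passing to $\Theta\pi$, it suffices to show that the local packets of the split group are multiplicity free. For the parameters $\psi_0$, this is proved in \cite{Moe2} at finite places and in \cite{MR1} at complex places.

The map $\pi_0\mapsto\tau(\psi_1)\rtimes\pi_0$ preserves irreducibility by Lemma \ref{lbad}. It is injective at finite places by \cite[Proposition 5.1]{Moe3}. At a complex place, the sum of the Grothendieck groups of the groups $\SO(2m+1,\mathbb C)$ is a polynomial ring whose monomials are the principal series. There the map is multiplication by a nonzero element, so it is again injective.
\end{proof}

\begin{remark}\label{rreal}
At a real place this argument would need the Arthur packets of the split group to be multiplicity free. That is expected, and is discussed in \cite{MR4}. We neither prove it nor use it.
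\end{remark}

\begin{proof}[Proof of Theorem \ref{tmain}]
If $\Phi$ is onto, then condition (1) follows from Theorem \ref{tfactors} and Corollary \ref{ccentre}. Condition (2) follows from property (M) in Lemma \ref{lcrit}.

Conversely, assume (1) and (2). An anisotropic group satisfies (I) and (D) trivially. Linear groups satisfy (M), (I) and (D) by Section \ref{slinear}. Lorentzian groups satisfy (I) and (D) by Propositions \ref{pI} and \ref{pD}. Condition (2) supplies (M) for the anisotropic and Lorentzian factors. So $G$ has all three properties, and $\Phi$ is an isomorphism by Lemma \ref{lcrit}. The last assertion is Proposition \ref{pM}.
\end{proof}

\end{document}
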